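\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{Th*}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Not}[Th]{Notation}
\numberwithin{equation}{section}

\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\def\ZZ{\mathbb Z}
\def\KK{\mathbb K}
\def\GG{\mathbb G}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
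\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cE{\mathcal E}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\maxm{\mathfrak m}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}

\title[Determinantal Thickenings in Positive Characteristic]{Local Cohomology and Regularity of Determinantal Thickenings in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a generic $m\times n$ matrix over a field $\KK$ of characteristic $p>0$, and let $I_r\subseteq R=\KK[X]$ be its ideal of $r\times r$ minors. We prove that the Castelnuovo--Mumford regularity of the powers $I_r^t$, and of the symbolic powers $I_r^{(t)}$, depends on the characteristic. For every $r\geq 4$ it can exceed its characteristic zero value by an arbitrarily large amount. In the other direction, the local cohomology of $R/I_r^{(t)}$ has its characteristic zero character whenever $p\geq t$. This bound does not involve the size of $X$, and it is sharp.

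For maximal minors and arbitrary $p$, we identify the first $m-n$ local cohomology modules of $R/I_n^t$, starting from $H^{n^2-1}_\maxm$, with Dold--Puppe derived functors of a rectangular Schur functor. We also determine exactly when $H^{n^2-1}_\maxm(R/I_n^t)$ is cyclic, and show that for $t\gg0$ no local cohomology module between the depth and the dimension vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an $m\times n$ matrix of indeterminates with $m\geq n$, let $R=\KK[X]$, and let $I_r$ be the ideal of $r\times r$ minors. The powers $I_r^t$ and the symbolic powers $I_r^{(t)}$ define thickenings of a determinantal variety. Their local cohomology at the homogeneous maximal ideal $\maxm$ determines their depth and regularity, and it has been a main source of examples in the study of cohomology of thickenings \cite{BBLSZ}.

In characteristic zero these modules were computed as representations by Raicu--Weyman--Witt \cite{RWW}, Raicu--Weyman \cite{RW} and Raicu \cite{Rai}. Raicu deduced that for $r<n$ and $t\geq n-1$,
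\begin{equation}\label{eq-char0}
\reg I_r^{(t)}=rt \qquad\text{and}\qquad \reg I_r^t=rt+\left\lfloor (r-1)^2/4\right\rfloor .
\end{equation}
For $m>n$ and $t\geq n$, Simper \cite{Sim} found the $R$-module structure of the first nonzero local cohomology module of $R/I_n^t$:
\begin{equation}\label{eq-Simper}
H^{n^2-1}_\maxm(R/I_n^t)\cong R/I_{(t-n+1)},
\end{equation}
where $I_{(d)}$ is generated by the $\Gl_m\times\Gl_n$ orbit of $x_{11}^d$.

Simper closes his paper with the problem of understanding these modules in characteristic $p>0$. He reports non-cyclic examples found by computer, and suggests that the number of generators may be unbounded. The evidence is a result of Kenkel \cite{Ken} on the degree zero component for $2\times3$ matrices. The main obstacle in characteristic $p$ is the failure of the Borel--Weil--Bott theorem, see \cite{GRV}. The known results on regularity nevertheless agree with characteristic zero. The Betti numbers of $I_r$ can depend on $p$ \cite{Has}, but $\reg I_r$ does not, and the powers of $I_n$ always have linear resolutions \cite{ABW81}. Bruns--Conca--Raicu--Varbaro proved that $\reg I_r^{(t)}=rt$ for $t\gg0$ over every field \cite[Chapter 10]{BCRV}.

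Our first result is that regularity does depend on the characteristic, and that both formulas in \eqref{eq-char0} can fail by a wide margin.

\begin{Th*}[\ref{Th-reg}, \ref{Th-reg all p}]
Let $\KK$ have characteristic $p>0$.
\begin{enumerate}
\item Suppose $3\leq r<p$, $n\geq r(p+2)$, $t\geq n-1$ and $m\geq rt$. Then $\reg I_r^t$ and $\reg I_r^{(t)}$ are both greater than
\[(r-1)t+\frac{r-1}{p}(t+n)-r^2.\]
\item For every $p$ and $N$ there exist $m\geq n>r$ and $t\geq n-1$ with $\reg I_r^{(t)}\geq rt+N$.
\end{enumerate}
\end{Th*}

If $r<p<2r-2$ and $t=n-1$, then the difference between the bound in (1) and \eqref{eq-char0} grows linearly with $n$. By Bertrand's postulate there is such a prime for every $r\geq4$, and every $p\geq 5$ occurs with $r=p-1$. For these primes $I_r^t$ has the same primary decomposition and Hilbert function as in characteristic zero.

The next theorem confines such behavior to primes that are small compared with the exponent.

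\begin{Th*}[\ref{Th-large p}]
If $p\geq t$, then for all $m,n,r$ and $j$ the module $H^j_\maxm(R/I_r^{(t)})$ has the same character as in characteristic zero. The same holds for $H^j_\maxm(R/I_r^t)$ if $p\geq t+n-2$.
\end{Th*}

For maximal minors with $m\geq n+2\geq 4$, the first conclusion fails for every $p<t$ (Corollary \ref{Cor-no gaps}). For maximal minors we also describe what takes the place of the characteristic zero answer. Below, $L_i\Phi(E,2)$ denotes a derived functor in the sense of Dold and Puppe.

\begin{Th*}[\ref{Th-derived}, \ref{Cor-no gaps}]
Let $m>n$ and $k=t-n\geq0$. Let $\Phi_a(E)$ be the part of $S_{(k^n)}(\KK^m\oplus E)$ of degree $a$ in $E$. For $0\leq u<m-n$,
\[\left[H^{n^2-1+u}_\maxm(R/I_n^t)\right]_{nk-a}\cong L_{2a-u}\Phi_a(\KK^n,2).\]
If $t\geq n+p\lfloor (m-n)/2\rfloor$, then $H^j_\maxm(R/I_n^t)\neq0$ for every $j$ with $n^2-1\leq j\leq\dim R/I_n$.
\end{Th*}

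For $t=n+1$ the right side is built from the homology of the Eilenberg--MacLane space $K(\ZZ^n,3)$. Finally, we settle the questions about generators raised in \cite{Sim}.

\begin{Th*}[\ref{Th-cyclic}]
Let $m>n\geq2$ and $t\geq n$. Then $H^{n^2-1}_\maxm(R/I_n^t)$ is cyclic if and only if
\[t\leq p,\qquad\text{or}\qquad t=n,\qquad\text{or}\qquad t=n+1\text{ and }p\neq2.\]
In these cases \eqref{eq-Simper} holds. For fixed $m,n,p$ the minimal number of generators is an unbounded function of $t$.
\end{Th*}

We use the filtrations and desingularizations of \cite{RW,Rai,BCRV} to pass to bundles on Grassmannians. In Section \ref{section-bundles} we prove a version of Bott's theorem for these bundles, and we construct classes that exist only in characteristic $p$ from the rational cohomology of $\Sl_r$. To see that these classes survive in the local cohomology of the thickening, we isolate them in an extremal weight space for $\Gl_n$.

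Connections between sheaf cohomology and polynomial functors were developed by Raicu--VandeBogert \cite{RV1,RV2}. Touz\'e \cite{Tou} related $\Ext$ groups of polynomial functors to Dold--Puppe functors, and Jiang \cite{Jia} proved a Borel--Weil theorem for derived Schur functors. Proposition \ref{prop-derived} is in the spirit of these works.

\section{Background}

\begin{Not}
The field $\KK$ has characteristic $p>0$. Our results are unaffected by field extension, so we take $\KK$ algebraically closed.
\begin{itemize}
\item We set $F=\KK^m$ and $G=\KK^n$ with $m\geq n$, and $R=\Sym(F\otimes G)=\KK[X]$.
\item The \emph{character} of a representation is the list of dimensions of its weight spaces.
\item We write $\lambda'$ for the transpose of a partition $\lambda$, and $\leq$ for the dominance order on weights.
\item For a nonzero proper homogeneous ideal, $\reg\fa=1+\max\{j+d : [H^j_\maxm(R/\fa)]_d\neq0\}$.
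\end{itemize}
\end{Not}

\subsection{Schur and Weyl Functors}
Our references are \cite{ABW82} and \cite{Jan}. For a dominant weight $\lambda$ we write $S_\lambda V$ for the Schur module and $W_\lambda V$ for the Weyl module of highest weight $\lambda$. Thus $S_{(a)}=\Sym^a$, while $W_{(a)}=D^a$ is the divided power. The spaces
\[\Sym(V\otimes V'),\qquad D(V\otimes V'),\qquad \bw(V\otimes V')\]
have natural \emph{Cauchy filtrations}. Their factors are indexed by partitions $\lambda$ and are, respectively,
\[S_\lambda V\otimes S_\lambda V',\qquad W_\lambda V\otimes W_\lambda V',\qquad S_{\lambda'}V\otimes W_\lambda V'.\]

A filtration by Schur modules is called \emph{good}. A module with a good filtration has no higher rational cohomology. Dually, taking coinvariants is exact on modules with a Weyl filtration. Both kinds of filtration are preserved by tensor products. A module with both is \emph{tilting}, and $T(\lambda)$ denotes the indecomposable tilting module of highest weight $\lambda$. A representation of $\Gl(V)$ is polynomial exactly when all its weights have nonnegative entries.

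If $\lambda$ is a partition with $\lambda_1+\lambda_1'\leq p$, then all its hook lengths are less than $p$. It is therefore a $p$-core, and is linked to no other partition of its size. Hence
\begin{equation}\label{eq-core}
\lambda_1+\lambda_1'\leq p\quad\Longrightarrow\quad S_\lambda V\cong W_\lambda V\text{ is simple or zero.}
\end{equation}

\subsection{Bundles on Grassmannians}
Let $\dim V=N$. On the Grassmannian $\Gr(l,V)$ of rank $l$ quotients we have the sequence $0\to\cR\to V\otimes\cO\to\cQ\to0$, and $\cO(1)=\det\cQ$. For a dominant $\nu\in\ZZ^l$ and a partition $z$ with at most $N-l$ parts, set
\[\cE_{\nu,z}(V)=W_\nu\cQ\otimes S_z\cR.\]

Put $\rho=(l-1,l-2,\ldots,l-N)$. For $x\in\ZZ^N$, let $H^i[x]$ be the cohomology of the line bundle of weight $x-\rho$ on the flag variety of $V$. Adding a constant to all entries of $x$ only twists it by a power of $\det V$. Pushing forward to the Grassmannian gives
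\begin{equation}\label{eq-sequence}
\begin{gathered}
H^i(\cE_{\nu,z}(V))=H^{i+\binom l2}[x_1,\ldots,x_l,\;z_1-1,\;z_2-2,\ldots,z_{N-l}-(N-l)],\\
\text{where } x_j=\nu_{l+1-j}+j-1,\text{ so that } x_1<\cdots<x_l.
\end{gathered}
\end{equation}
We use three facts from \cite[II.4.5, II.5.4, II.6.13--6.16].
\begin{enumerate}
\item[(F1)] If $x-\rho$ is dominant, then $H^0[x]=S_{x-\rho}V$ and the higher cohomology vanishes. Otherwise $H^0[x]=0$.
\item[(F2)] If $x_j=x_{j+1}$, all cohomology vanishes. If $0<x_{j+1}-x_j\leq p$ and $\tilde x$ is obtained by exchanging these two entries, then $H^{i+1}[x]\cong H^i[\tilde x]$ for all $i$.
\item[(F3)] Let $x^+$ be the weakly decreasing rearrangement of $x$. Every weight of every $H^i[x]$ is $\leq x^+-\rho$. If the entries of $x$ are distinct, the weight $x^+-\rho$ occurs exactly once. It occurs for $i=\#\{j<j' : x_j<x_{j'}\}$.
\end{enumerate}

\subsection{Derived Functors}
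Let $K(E,h)$ be the simplicial vector space whose normalized complex is $E$ placed in degree $h$. For a functor $\Phi$, the derived functor $L_i\Phi(E,h)$ is the $i$th homology of the normalized complex of $\Phi(K(E,h))$. If $\Phi$ has degree $a$, this complex vanishes above degree $ah$ \cite{DP}. We need the d\'ecalage isomorphisms \cite[I.4.3.2]{Ill}
\begin{equation}\label{eq-decalage}
L_{i+2a}\Sym^a(E,h+2)\cong L_{i+a}\bw^a(E,h+1)\cong L_iD^a(E,h).
\end{equation}

\subsection{Filtrations of Determinantal Thickenings}
The ring $R$ has a basis of standard monomials, defined over $\ZZ$. Those of shape $\lambda$ are products of minors of sizes $\lambda'_1,\lambda_2',\ldots$, and they have the character of $S_\lambda F\otimes S_\lambda G$. The ideal $I_j^{(t)}$ is spanned by the standard monomials with $\lambda_j+\cdots+\lambda_n\geq t$. In characteristic zero, and when $p>\min(r,n-r)$, we have
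\begin{equation}\label{eq-primary}
I_r^t=\bigcap_{j=1}^r I_j^{((r-j+1)t)}.
\end{equation}
See \cite{DEP} and \cite[Chapters 10 and 11]{BV} for these facts.

The rest of this subsection is a characteristic-free form of constructions in \cite{RW,Rai}, as developed in \cite[Chapter 10]{BCRV}. We include proofs of the statements we need. For $0\leq l\leq n$ let $Y_l=\Gr(l,F)\times\Gr(l,G)$, and mark the bundles coming from the second factor with a prime. Set
\[\eta=\cQ\boxtimes\cQ',\qquad\delta=\det\cQ\boxtimes\det\cQ',\qquad \cS_z=S_z\cR\boxtimes S_z\cR'.\]
Let $Z=\Spec_{Y_l}\Sym\eta$. It maps to $\Spec R$, and the preimage of the origin is the zero section.

\begin{Lemma}\label{lemma-local}
Let $z$ be a partition with at most $n-l$ parts, let $b\geq z_1$, and let $M=H^0(Y_l,\Sym\eta\otimes\delta^b\otimes\cS_z)$. Then $M$ has the character of the sum of all $S_\lambda F\otimes S_\lambda G$ with $\lambda=(\nu,z)$, where $\nu\in\ZZ^l$ is dominant with entries $\geq b$. As equivariant $R$-modules,
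\[H^{l^2+u}_\maxm(M)\cong H^u(Y_l,D(\eta^*)\otimes\delta^{b-l}\otimes\cS_z)\quad\text{for all }u.\]
\end{Lemma}
\begin{proof}
The Cauchy filtration and (F1) give the character, and show that the sheaf defining $M$ has no higher cohomology. Thus $H^\bullet_\maxm(M)$ is the cohomology of the pullback of $\delta^b\otimes\cS_z$ to $Z$, with supports in the zero section. The only nonzero local cohomology sheaf of $\cO_Z$ along the zero section is $D(\eta^*)\otimes\det\eta^*$, in degree $l^2$. Finally, $\det\eta=\delta^l$.
\end{proof}

Write $M_{z,l}$ for this module when $b=z_1$. In particular $M_{z,0}=S_zF\otimes S_zG$ has finite length. The bundle computing $H^{l^2+\bullet}_\maxm(M_{z,l})$ has a Cauchy filtration, finite in each degree, with factors
\begin{equation}\label{eq-factors}
\cE_{\nu,z}(F)\boxtimes\cE_{\nu,z}(G),\qquad \nu\in\ZZ^l\text{ dominant},\quad \nu_1\leq z_1-l.
\end{equation}
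The factor indexed by $\nu$ lies in internal degree $|\nu|+|z|$. In the notation of \eqref{eq-sequence}, the condition on $\nu$ says that $x_l\leq z_1-1$.

\begin{Prop}\label{prop-filtration}
Let $\fa=\bigcap_{j=1}^nI_j^{(t_j)}$ with $t_j\geq0$. Let $\cZ(\fa)$ be the set of pairs $(z,l)$, where $0\leq l<n$ and $z$ is a partition with at most $n-l$ parts, such that
\[|z|<t_{l+1}\qquad\text{and}\qquad z_i+z_{i+1}+\cdots\geq t_{l+i}\quad\text{for }2\leq i\leq n-l.\]
Then $R/\fa$ has a finite equivariant filtration whose factors are the $M_{z,l}$ with $(z,l)\in\cZ(\fa)$, each occurring once.
\end{Prop}
\begin{proof}
Put $\fb_l=\bigcap_{j>l+1}I_j^{(t_j)}$. The ideals $\fb_l\cap I_{l+1}^{(d)}$ with $0\leq d\leq t_{l+1}$ form a chain from $R$ to $\fa$. Fix $l$ and $d<t_{l+1}$, and consider
\[N=(\fb_l\cap I_{l+1}^{(d)})/(\fb_l\cap I_{l+1}^{(d+1)}).\]
Let $\Lambda$ be the set of $z$ with $(z,l)\in\cZ(\fa)$ and $|z|=d$. By the standard monomial basis, $N$ has the character of $\bigoplus_{z\in\Lambda}M_{z,l}$.

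Let $Z^\circ\subseteq Z$ be the complement of the divisor defined by $\delta\subseteq\Sym^l\eta$. It maps isomorphically onto the locus of matrices of rank $l$, whose conormal bundle is $\cR\boxtimes\cR'$. Taking initial forms embeds $N$ into $H^0(Z^\circ,\Sym^d(\cR\boxtimes\cR'))$.

Where an $l\times l$ minor is invertible, the entries of its Schur complement give a frame of the conormal bundle, and their $i\times i$ minors generate $I_{l+i}$. Hence $N$ lands in the sections of the subbundle given fiberwise by $\bigcap_{i\geq2}I_i^{(t_{l+i})}$. The Cauchy filtration of this subbundle has factors $\cS_z$ with $z\in\Lambda$. So $N$ has a filtration whose factors embed into the modules
\[H^0(Z^\circ,\cS_z)=\bigcup_{b\in\ZZ}H^0(Y_l,\Sym\eta\otimes\delta^b\otimes\cS_z),\qquad z\in\Lambda.\]
By (F1), the Cauchy factors indexed by $\nu$ with $\nu_l<z_1$ have no sections, so this union equals $M_{z,l}$. Comparing characters shows that all the embeddings are isomorphisms.
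\end{proof}

\begin{Ex}\label{Ex-Z}
The set $\cZ(I_r^{(t)})$ consists of the pairs $(z,r-1)$ with $|z|\leq t-1$. When \eqref{eq-primary} holds, every $(z,l)\in\cZ(I_r^t)$ satisfies $l<r$, $|z|<(r-l)t$ and $|z|-z_1\geq(r-l-1)t$. In particular $z_1\leq t-1$.
\end{Ex}

\section{Cohomology of Homogeneous Bundles}\label{section-bundles}

\subsection{A Case of Bott's Theorem}
In the following proposition neither $\dim V$ nor the size of $\nu$ is bounded in terms of $p$.

\begin{Prop}\label{prop-Bott}
Suppose $z_1+z_1'\leq p$ and $\nu_1\leq z_1-l$. Then each $H^i(\cE_{\nu,z}(V))$ has the same character as in characteristic zero.
\end{Prop}
\begin{proof}
We show that the cohomology lies in at most one degree, by steps that are also valid in characteristic zero and give the same degree there. This suffices, because the equivariant Euler characteristic does not depend on the field.

Put $h=z_1'$, and let $s$ be the number of $j\leq l$ with $x_j<-h$ in \eqref{eq-sequence}. The consecutive entries
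\[x_{s+1},\ldots,x_l,\;z_1-1,\ldots,z_h-h\]
lie in the interval $[-h,z_1-1]$, so any two differ by less than $p$. We sort them using (F2). If two are equal, all cohomology vanishes. If they are distinct and $s=0$, we reach a dominant weight and (F1) applies.

In the remaining case, subtract $l-s$ from every entry of the sorted sequence, and put $h'=h+l-s$. The result is the sequence \eqref{eq-sequence} of a bundle $\cE_{\kappa,\mu}(V)$ on $\Gr(s,V)$. Here $\mu$ is a partition with at most $h'$ parts, and
\[\mu_1+h'\leq z_1+h\leq p,\qquad \kappa_1\leq-h'-s.\]
By \eqref{eq-core} we have $S_\mu\cR\cong W_\mu\cR$. Up to a power of $\det V$, the Serre dual of $\cE_{\kappa,\mu}(V)$ therefore has the cohomology of the line bundle of weight
\[(-\kappa_s-N,\ldots,-\kappa_1-N,\;\underbrace{0,\ldots,0}_{N-s-h'},\;-\mu_{h'},\ldots,-\mu_1).\]
Put $e=\kappa_1+N$, so that $e\leq N-s-h'$. If $e\leq0$, the weight is dominant and (F1) applies. If $e>0$, it contains the segment $(-e,0^e)$. On the flag variety of this segment the line bundle has the cohomology of $\cO_{\PP^e}(-e)$, which is zero. So all cohomology vanishes in this case.
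\end{proof}

\subsection{Derived Schur Functors}
For the rest of this section fix $r<m$, and set $\GG=\Gr(r,F)$, $c=m-r$ and $U=\KK^r$. A representation $V$ of $\Gl(U)$ determines a bundle $V(\cQ)$ on $\GG$.

\begin{Lemma}\label{lemma-stable}
The natural map
\[H^u(\Gl(U),\Sym(F\otimes U^*)\otimes V)\longrightarrow H^u(\GG,V(\cQ))\]
is bijective for $u<c$ and injective for $u=c$.
\end{Lemma}
\begin{proof}
The surjections form an open set $\Omega\subseteq\Hom(F,U)$, which is a principal $\Gl(U)$-bundle over $\GG$. Its complement has codimension $c+1$. Hence $H^0(\Omega,\cO)=\Sym(F\otimes U^*)$, and $H^j(\Omega,\cO)=0$ for $0<j<c$. The map in question is an edge map of the spectral sequence $H^i(\Gl(U),H^j(\Omega,\cO)\otimes V)\Rightarrow H^{i+j}(\GG,V(\cQ))$.
\end{proof}

For $k\geq0$, let $\Phi_a(E)$ be the part of $S_{(k^r)}(F\oplus E)$ of degree $a$ in $E$. We regard it as a functor of $E$.

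\begin{Prop}\label{prop-derived}
For all $u$ there is a natural isomorphism
\[L_{2a-u}\Phi_a(E,2)\cong H^u\big(\Gl(U),\Sym(F\otimes U^*)\otimes D^a(E\otimes U^*)\otimes(\det U)^k\big).\]
Hence there is a natural map $L_{2a-u}\Phi_a(E,2)\to H^u(\GG,D^a(E\otimes\cQ^*)(k))$, which is bijective for $u<c$ and injective for $u=c$.
\end{Prop}
\begin{proof}
Let $K=K(E,2)$, and let $C_\bullet$ be the normalized complex of $\Sym^a(K\otimes U^*)$. By \eqref{eq-decalage} there is an exact sequence
\[0\to D^a(E\otimes U^*)\to C_{2a}\to C_{2a-1}\to\cdots\to C_0\to0.\]
Tensor it with $\Sym(F\otimes U^*)\otimes(\det U)^k$. Then $C_i$ becomes a direct summand of
\[\Sym((F\oplus K_i)\otimes U^*)\otimes(\det U)^k.\]
By the Cauchy filtration this module has a good filtration, and its invariants are naturally $S_{(k^r)}(F\oplus K_i)$. We thus have an acyclic resolution whose complex of invariants is the normalized complex of $\Phi_a(K)$. This proves the first claim, and Lemma \ref{lemma-stable} gives the second.
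\end{proof}

\subsection{Nonvanishing}
We now construct three families of cohomology classes. The first is the one responsible for the failure of \eqref{eq-char0} with $r$ fixed.

\begin{Lemma}\label{lemma-I}
Let $2\leq r<p$, let $a\geq0$ be a multiple of $rp$, and put $u=(r-1)a/p$. Let $k$ and $b$ satisfy $s:=k-a/r\geq b\geq0$, and suppose $m\geq\max(rs+b,r+u)$. Then
\[H^u(\GG,D^a\cQ^*(k)\otimes\Sym^b\cR)\neq0.\]
\end{Lemma}
\begin{proof}
We use the following case of a theorem of Parker \cite{Par}. For $\Sl_r$ with $r<p$, let $\lambda$ be a dominant weight in the orbit of $0$ under the dot action of the affine Weyl group. Then $H^{d(\lambda)}(\Sl_r,W_\lambda)\neq0$, where
\[d(\lambda)=\sum_{i<j}\left\lfloor(\lambda_i-\lambda_j+j-i)/p\right\rfloor.\]
The weight $(a,0,\ldots,0)$ is $p$ times an element of the root lattice, so it lies in this orbit, and it has $d(\lambda)=u$. Thus there is a nonzero class
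\[\theta\in H^u(\Gl(U),D^aU^*\otimes(\det U)^{a/r}).\]

Choose $s$ disjoint $r$-element subsets of the basis of $F$, with Pl\"ucker coordinates $\pi_1,\ldots,\pi_s$. The invariant $\pi=\pi_1\cdots\pi_s$ lies in a weight space of $\Sym(F\otimes U^*)\otimes(\det U)^s$ for $\Gl(F)$ that is isomorphic to $((U^*)^{\otimes r}\otimes\det U)^{\otimes s}$. Since $r!\neq0$ in $\KK$, it spans a direct summand for $\Gl(U)$. So $\theta\pi\neq0$, and by Lemma \ref{lemma-stable} it remains nonzero in $H^u(\GG,D^a\cQ^*(k))$.

For each $i\leq b$, adjoin to the $i$th subset a new basis vector $f_i$, with the $f_i$ distinct and outside all the subsets. Cramer's rule for these $r+1$ vectors gives a section $\tau_i$ of $\cR(1)\subseteq F\otimes\cO(1)$ in which $f_i$ has coefficient $\pi_i$. Taking the coefficient of $f_1\cdots f_b$ defines a map $\Sym^b\cR\to\cO$. It sends the class $\theta\,\tau_1\cdots\tau_b\,\pi_{b+1}\cdots\pi_s$ to $\theta\pi$, so that class is nonzero.
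\end{proof}

The second family exists for every prime, at the cost of taking $r$ large.

\begin{Lemma}\label{lemma-II}
Let $a$ be a power of $p$. Suppose either that $k=1$, $r\geq a$ and $c\geq a-1$, or that $k\geq2$, $r\geq kpa$ and $m\geq2r$. Then $H^{a-1}(\GG,D^a\cQ^*(k))\neq0$.
\end{Lemma}
\begin{proof}
By \eqref{eq-decalage} we have $L_{a+1}\bw^a(\KK,2)\cong L_1D^a(\KK,1)$. The normalized complex of $D(K(\KK,1))$ is the bar complex of the divided power algebra in one variable. So $L_1D^a(\KK,1)$ is the degree $a$ part of the space of indecomposables of that algebra, which is nonzero because $a$ is a power of $p$. By Proposition \ref{prop-derived}, it is now enough to show that $\bw^a$ is a direct summand of the functor $\Phi_a$. For $k=1$ this is clear, since $\Phi_a(E)=\bw^{r-a}F\otimes\bw^aE$.

Let $k\geq2$ and $V=\KK^k$. For any vector space $N$, the Cauchy filtration identifies the coinvariants $\bw^{rk}(N\otimes V)_{\Sl(V)}$ with $S_{(k^r)}N$. Hence
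\begin{equation}\label{eq-Howe}
\Phi_a(E)\cong\left(\bw^a(E\otimes V)\otimes\bw^{rk-a}(F\otimes V)\right)_{\Sl(V)}.
\end{equation}
Put $q=pa$ and $\sigma=(q-1)(k-1,k-2,\ldots,0)$. The Steinberg module $\mathrm{St}=S_\sigma V$ is simple, tilting and self-dual for $\Sl(V)$. The weight $\sigma-(a)$ is dominant; put $T'=T(\sigma-(a))$. For a partition $\lambda$ of $a$,
\[\left((W_\lambda V\otimes T'\otimes\mathrm{St})_{\Sl(V)}\right)^*=\Hom_{\Sl(V)}(W_\lambda V\otimes T',\mathrm{St}).\]
If $\lambda\neq(a)$, then $\sigma$ is not a weight of $W_\lambda V\otimes T'$, so this space is zero. If $\lambda=(a)$, then $\sigma$ is the highest weight and has multiplicity one, so the space is one-dimensional. Some indecomposable summand $T(\mu)$ of $T'\otimes\mathrm{St}$ therefore has the same coinvariants against each $W_\lambda V$. The Cauchy filtration then gives
\[\left(\bw^a(E\otimes V)\otimes T(\mu)\right)_{\Sl(V)}\cong\bw^aE.\]

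We may represent the $\Sl(V)$-weight $\mu$ by a vector of size $rk-a$ with
\[\mu\leq(r^k)+(q-1)(k-1,k-3,\ldots,1-k)-(a).\]
Its entries lie between $0$ and $2r\leq m$. So $T(\mu)$ is a summand of $\bw^{\mu_1'}V\otimes\cdots\otimes\bw^{\mu_m'}V$, which is a weight space of $\bw^{rk-a}(F\otimes V)$ for $\Gl(F)$. Now \eqref{eq-Howe} completes the proof.
\end{proof}

The third family occurs in every cohomological degree up to $c$.

\begin{Lemma}\label{lemma-III}
Let $r\geq2$ and $0\leq u\leq c$. Suppose $k\geq pu/2$ if $u$ is even, and $k+1\geq p(u+1)/2$ if $u$ is odd. Then $H^u(\GG,D^a\cQ^*(k))\neq0$ for some $a$.
\end{Lemma}
\begin{proof}
For $u=0$ take $a=0$. Assume $u>0$, let $0\leq j\leq k$, and put $a=2k-j$. By the branching rule, the weight space of $\Phi_a$ of $\Gl(F)$-weight $(k^{r-2},j,0,\ldots,0)$ is the functor $S_{(k,k-j)}$, whatever the value of $r$. Applying Proposition \ref{prop-derived} once for the given $r$ and once for $r=2$, we see that it is enough to find $j$ with
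\[H^u(\Sl_2,\Sym^j\KK^2\otimes D^a\KK^2)\neq0.\]
Write $D^a\KK^2=H^1(\PP^1,\cO(-a-2))$ and pass to a Borel subgroup. The group above becomes the part of degree $d:=k+1$ of $H^{u+1}(\GG_{\mathrm a},\KK[x]_{\leq j})$, where the additive group $\GG_{\mathrm a}$ acts by translation and $\deg x=1$. Since $\KK[x]$ is injective, this is the degree $d$ part of $H^u(\GG_{\mathrm a},M)$ for $M=\KK[x]/\KK[x]_{\leq j}$.

Let $\Gamma$ be the Frobenius kernel of $\GG_{\mathrm a}$. By \cite[I.4.27]{Jan} there are classes $\lambda\in H^1(\GG_{\mathrm a},\KK)$ of degree $1$ and $\xi\in H^2(\GG_{\mathrm a},\KK)$ of degree $p$ whose restrictions generate $H^\bullet(\Gamma,\KK)$. There is also a nonzero class $\lambda_p\in H^1(\GG_{\mathrm a}/\Gamma,\KK)$ of degree $p$.

Suppose $p\nmid j+1$. As a $\Gamma$-module, $M$ is the sum of a free module and one Jordan block of size less than $p$. The socle of this block is spanned by the $\GG_{\mathrm a}$-invariant $x^{j+1}$, and the block has size one if $p\mid j+2$. Hence $\xi^bx^{j+1}$ has nonzero restriction to $\Gamma$ for all $b\geq0$, and so does $\xi^b\lambda x^{j+1}$ if $p\mid j+2$.

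Each of these restrictions spans the whole part of its group $H^h(\Gamma,M)$ whose degrees lie in one residue class modulo $p$. It therefore spans a trivial summand for $\GG_{\mathrm a}/\Gamma$. Its product with $\lambda_p$ is then nonzero in the term $E_2^{1,h}$ of the Lyndon--Hochschild--Serre spectral sequence, which no differential hits. So both classes remain nonzero after multiplication by $\lambda_p$.

If $p\nmid d$, take $j+1=d-p\lceil u/2\rceil$ and use $\xi^bx^{j+1}$ or $\lambda_p\xi^bx^{j+1}$, according to the parity of $u$. If $p\mid d$, take $j+2=d-p\lfloor u/2\rfloor$ and use $\xi^b\lambda x^{j+1}$ or $\lambda_p\xi^b\lambda x^{j+1}$. In each case the hypothesis gives $0\leq j\leq k$, and for the appropriate $b$ the class lies in $H^u$ and has degree $d$.
\end{proof}

\section{The Maximal Minor Case}\label{section-maximal}
In this section $m>n$, $I=I_n$ and $k=t-n$. We use the notation of Section \ref{section-bundles} with $r=n$, so that $c=m-n$ and $Y_n=\GG$.

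\subsection{Description of the Local Cohomology}
We have $R=H^0(\GG,\Sym\eta)$. The ideal $I^t$ is contained in $H^0(\GG,\Sym\eta\otimes\delta^t)$ and has the same character, so the two are equal. Since $H^j_\maxm(R)=0$ for $j<mn$, Lemma \ref{lemma-local} gives
\begin{equation}\label{eq-maximal}
H^{n^2-1+u}_\maxm(R/I^t)\cong H^u(\GG,D(G^*\otimes\cQ^*)(k))\otimes(\det G)^k\qquad\text{for }u<nc.
\end{equation}
Here $D^a$ contributes in degree $nk-a$. Together with Proposition \ref{prop-derived}, this proves the following.

\begin{Th}\label{Th-derived}
For $t\geq n$ and $0\leq u<m-n$ there are $\Gl(F)\times\Gl(G)$-equivariant isomorphisms
\[\left[H^{n^2-1+u}_\maxm(R/I^t)\right]_{nk-a}\cong L_{2a-u}\Phi_a(G^*,2)\otimes(\det G)^k.\]
\end{Th}

\begin{Ex}
Let $t=n+1$. Then $\Phi_a(E)=\bw^{n-a}F\otimes\bw^aE$, so by \eqref{eq-decalage}, for $u<m-n$,
\[\left[H^{n^2-1+u}_\maxm(R/I^{n+1})\right]_{n-a}\cong\bw^{n-a}F\otimes L_{3a-u}\Sym^a(G^*,3)\otimes\det G.\]
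The middle factor is the weight $a$ summand of $H_{3a-u}(K(\ZZ^n,3);\KK)$, see \cite{DP}.
\end{Ex}

In characteristic zero, $\Ext^j_R(R/I^t,R)$ vanishes unless $j=sc+1$ with $1\leq s\leq n$ \cite{RWW}. In characteristic $p$ all the gaps between these indices are eventually filled.

\begin{Cor}\label{Cor-no gaps}
Let $2\leq s\leq n$ and $0\leq u<c$. Suppose $t\geq s+pu/2$ if $u$ is even, and $t\geq s-1+p(u+1)/2$ if $u$ is odd. Then $\Ext_R^{sc+1-u}(R/I^t,R)\neq0$. In particular:
\begin{enumerate}
\item If $n\geq2$, $c\geq2$ and $t>p$, then $\Ext_R^{2c}(R/I^t,R)\neq0$, although this module vanishes in characteristic zero.
\item If $t\geq n+p\lfloor c/2\rfloor$, then $H^j_\maxm(R/I^t)\neq0$ for all $n^2-1\leq j\leq\dim R/I$.
\end{enumerate}
\end{Cor}
\begin{proof}
After inverting a minor of size $n-s$, the pair $(R,I)$ becomes a faithfully flat extension of the corresponding pair for a generic $(c+s)\times s$ matrix. So we may assume $n=s$. The $\Ext$ module is then dual to $H^{n^2-1+u}_\maxm(R/I^t)$. Since $D^a\cQ^*$ is a summand of $D^a(G^*\otimes\cQ^*)$, this is nonzero by \eqref{eq-maximal} and Lemma \ref{lemma-III}.

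Part (1) is the case $s=2$, $u=1$. For (2), the numbers $sc+1-u$ run through all integers from $c+2$ to $nc+1$. The remaining module $\Ext_R^{c+1}(R/I^t,R)$ is nonzero because $I$ has height $c+1$.
\end{proof}

\subsection{The First Local Cohomology Module}
Assume $n\geq2$ and $k\geq0$, and put $H=H^{n^2-1}_\maxm(R/I^t)$. For a vector space $V$, let $J(V)\subseteq\Sym(V\otimes G)$ be the ideal generated by the spaces $\Sym^{k+1}(v\otimes G)$ for $v\in V$. Set
\[A(V)=\Sym(V\otimes G)/J(V).\]
This is the largest $\Gl(V)$-quotient of $\Sym(V\otimes G)$ whose weights have all entries at most $k$. Recall that $U=\KK^n$. We write $x_{ij}$ also for the variables of $\Sym(U\otimes G)$.

The algebra $A(U)$ vanishes above degree $nk$. The ideal $J(U)$ is generated by the coefficients, with respect to the $v_i$, of the products $\prod_j(\sum_iv_ix_{ij})^{b_j}$ of degree $k+1$. So $A(U)$ is obtained by base change from $\ZZ$. In characteristic zero its component of degree $nk$ is nonzero, and hence $A(U)_{nk}\neq0$ in every characteristic.

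\begin{Lemma}\label{lemma-A}
We have $H\cong H^0(\GG,A(\cQ)^*(k))\otimes(\det G)^k$, and $H$ requires at least $\dim\Soc A(U)$ generators.
\end{Lemma}
\begin{proof}
By Lemma \ref{lemma-stable}, the sections of $V(\cQ)$ are the equivariant maps to $V$ from the graded dual of $\Sym(F\otimes U^*)$. That representation is polynomial, so only the largest polynomial subrepresentation of $V$ contributes. For $V=D(G^*\otimes U^*)\otimes(\det U)^k$, this subrepresentation is $A(U)^*\otimes(\det U)^k$. The first claim now follows from \eqref{eq-maximal}.

A polynomial representation is a quotient of a sum of tensor products of divided powers, so its bundle is globally generated. Evaluation at a point of $\GG$ thus gives a surjection of $R$-modules $H\to A(U)^*$. The target requires $\dim\Soc A(U)$ generators.
\end{proof}

\begin{Lemma}\label{lemma-not Gorenstein}
If $p\leq k+1$, then $\dim\Soc A(U)>1$.
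\end{Lemma}
\begin{proof}
Suppose not. Then the socle is the line $A(U)_{nk}$, which has degree $k$ in every row and every column. Every nonzero element of $A(U)$ has a nonzero multiple in this line.

Suppose $p\mid k+1$. The weight space of $J(U)$ with the weight of $x_{11}^kx_{21}$ is spanned by $(k+1)x_{11}^kx_{21}=0$. So $x_{11}^kx_{21}\neq0$ in $A(U)$. All its multiples have degree greater than $k$ in the first column, a contradiction.

Suppose instead that $p\nmid k+1$, and let $i$ be the remainder of $k+1$ modulo $p$. Then $0<i<p\leq k$, and $\binom ki=0$ in $\KK$. Fix an isomorphism $\varphi:A(U)_{nk}\to\KK$; it is $\Sl(U)$-invariant. Since $x_{11}^k\neq0$, there is a monomial $f$ with $\varphi(x_{11}^kf)\neq0$. It has degree $0$ in the first row and degree $k$ in the second. Form a monomial $g$ by replacing $i$ of the factors $x_{2j}$ of $f$ by the corresponding $x_{1j}$. Let $\tau_s$ be the substitution $x_{1j}\mapsto x_{1j}+sx_{2j}$. By invariance,
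\[\varphi(x_{11}^k\,\tau_s(g))=\varphi((x_{11}-sx_{21})^kg).\]
The coefficient of $s^i$ on the left is $\varphi(x_{11}^kf)$. On the right it is a multiple of $\binom ki=0$, a contradiction.
\end{proof}

\begin{Th}\label{Th-cyclic}
Let $m>n\geq2$, $t\geq n$ and $H=H^{n^2-1}_\maxm(R/I^t)$.
\begin{enumerate}
\item If $p>k+1$, then $H\cong S_{(k^n)}(F\oplus G^*)\otimes(\det G)^k$, where the linear forms of $R$ act through $F\otimes G=\Hom(G^*,F)\subseteq\mathfrak{gl}(F\oplus G^*)$.
\item The module $H$ is cyclic if and only if $t\leq p$, or $t=n$, or $t=n+1$ and $p\neq2$. In these cases $H\cong R/I_{(t-n+1)}$.
\item For $t=n-1+p^e$, the minimal number of generators of $H$ tends to infinity with $e$.
\end{enumerate}
\end{Th}
\begin{proof}
(1) Let $B(V)$ be the largest $\Gl(V)$-quotient of $D(V\otimes G)$ whose weights have all entries at most $k$. If $g_1,\ldots,g_n$ is the basis of $G$, then $B(V)$ is the quotient by the ideal generated by the products $\prod_j(v\otimes g_j)^{(b_j)}$ with $v\in V$ and $\sum b_j>k$. We claim that the natural algebra map $A(V)\to B(V)$ is an isomorphism. It is surjective, because $x_{ij}^{(b)}=0$ in $B(V)$ for $b\geq p$.

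Since $x_{ij}^p=0$ in $A(V)$, there is an algebra map $D(V\otimes G)\to A(V)$ that fixes each $x_{ij}$ and kills $x_{ij}^{(b)}$ for $b\geq p$. It kills the products above when all $b_j<p$, by the definition of $J(V)$. If some $b_j\geq p$, the $j$th factor maps to a form of degree greater than $k$ in the variables of column $j$. All such forms vanish in $A(V)$, because $(k+1)$st powers span $\Sym^{k+1}V$ when $k+1<p$. We obtain a left inverse $B(V)\to A(V)$, which proves the claim.

Thus $\Sym(G^*\otimes U^*)\to D(G^*\otimes U^*)$, twisted by $(\det U)^k$, is an isomorphism on the largest polynomial subrepresentations. It is linear over $\Sym(U\otimes G)$, which acts on the source by differentiation. As in Lemma \ref{lemma-A},
\[H\otimes(\det G)^{-k}\cong\left(\Sym((F\oplus G^*)\otimes U^*)\otimes(\det U)^k\right)^{\Gl(U)}=S_{(k^n)}(F\oplus G^*).\]
If $w_{ib}$ and $y_{jb}$ are the variables from $F\otimes U^*$ and $G^*\otimes U^*$, then $x_{ij}$ acts as $\sum_bw_{ib}\,\partial/\partial y_{jb}$. This is the asserted action.

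(2) If $p\leq k+1$, none of the three conditions holds, and $H$ is not cyclic by Lemmas \ref{lemma-A} and \ref{lemma-not Gorenstein}. So let $p>k+1$. By (1), the lowest degree of $H$ is $0$, and $H_0$ is spanned by $\gamma=\det(y_{jb})^k$.

Suppose $k\leq1$ or $t\leq p$. Then $S_{(k^n)}(F\oplus G^*)$ is simple, in the second case by \eqref{eq-core}. Since $k<p$, it is also simple over the Lie algebra \cite[II.3.15]{Jan}. The line $\KK\gamma$ is stable under the parabolic subalgebra complementary to $\Hom(G^*,F)$. So $H=R\gamma$ by the Poincar\'e--Birkhoff--Witt theorem.

The $\Gl(F)$-weights of $H$ have entries between $0$ and $k$, so $J(F)$ annihilates $H$. We get a surjection $B(F)\cong A(F)\to H$. A Weyl module is generated by its highest weight vector, so the Cauchy factors of $D(F\otimes G)$ with $\lambda_1>k$ contribute nothing to $B(F)$. Therefore
\[\dim B(F)\leq\sum_{\lambda_1\leq k}\dim W_\lambda F\cdot\dim W_\lambda G=\dim S_{(k^n)}(F\oplus G^*)=\dim H.\]
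It follows that $H\cong R/J(F)$. Moreover $J(F)=I_{(k+1)}$, since $(k+1)$st powers span $\Sym^{k+1}G$.

It remains to treat $k\geq2$ and $k+1<p<t$. Put $e=p-k+1$, so that $e\leq n$ and $e<p$. By Cayley's identity \cite{CSS}, an $e\times e$ minor of $(\partial/\partial y_{jb})$ sends $\gamma$ to $k(k+1)\cdots(k+e-1)$ times a polynomial with integer coefficients. The last factor is $p$, so the Cauchy--Binet formula gives $I_e\gamma=0$. Polynomial representations of degree $e<p$ are semisimple. Now $\bw^eF$ is a constituent of $H_e$ by (1), but it is not a constituent of $(R/I_e)_e$. Hence $H\neq R\gamma$, and $H$ is not cyclic.

(3) Let $k+1=q=p^e$. The part of $J(U)$ involving only the first column is generated by $x_{11}^q,\ldots,x_{n1}^q$. So $(x_{11}\cdots x_{n1})^k$ is nonzero in $A(U)_{nk}\subseteq\Soc A(U)$. The socle therefore has the simple $\Gl(G)$-module of highest weight $(nk)$ as a composition factor. By Steinberg's tensor product theorem, its dimension is at least $2^d$, where $d$ is the number of nonzero digits of $nk=(n-1)q+(q-n)$ in base $p$. This number tends to infinity with $e$, and Lemma \ref{lemma-A} applies.
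\end{proof}

\section{The General Case}
We return to minors of arbitrary size, with $m\geq n$.

\subsection{Large Characteristic}

\begin{Th}\label{Th-large p}
Let $\fa=\bigcap_jI_j^{(t_j)}$, and suppose $z_1+z_1'\leq p$ for all $(z,l)\in\cZ(\fa)$ with $l\geq1$. Then every $H^j_\maxm(R/\fa)$ has the same character as in characteristic zero. This applies to $I_r^{(t)}$ if $p\geq t$, and to $I_r^t$ if $p\geq t+n-2$.
\end{Th}
\begin{proof}
Fix $j$ and a weight of $\Gl(F)\times\Gl(G)$. Let $h_p$ be its multiplicity in $H^j_\maxm(R/\fa)$. Let $e_p$ be its multiplicity in
\[\bigoplus_{(z,l)\in\cZ(\fa)}\ \bigoplus_{\nu}H^{j-l^2}\big(Y_l,\cE_{\nu,z}(F)\boxtimes\cE_{\nu,z}(G)\big),\]
with $\nu$ as in \eqref{eq-factors}. Define $h_0$ and $e_0$ in the same way in characteristic zero. We show that
\[h_0\leq h_p\leq e_p=e_0=h_0.\]

The standard monomial basis shows that $R/\fa$ is the base change of a multigraded quotient of $\ZZ[X]$ that is free over $\ZZ$. Each weight space of $\Ext^\bullet_R(R/\fa,R)$ is therefore computed, over every field, by one complex of finitely generated free abelian groups. By local duality, $h_0\leq h_p$. Proposition \ref{prop-filtration} and \eqref{eq-factors} give $h_p\leq e_p$. Proposition \ref{prop-Bott} and the K\"unneth formula give $e_p=e_0$.

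In characteristic zero the Cauchy filtrations split. By \cite[Main Theorem]{Rai} and \cite[Lemma 3.2]{RW}, the ring $R/\fa$ has a finite filtration by modules of the form $M_{z,l}$ such that, as a representation, $\Ext^j_R(R/\fa,R)$ is the sum of the $\Ext^j_R(M_{z,l},R)$.

The factors of that filtration are the same as ours. Indeed, $M_{z,l}$ accounts for the set of partitions $\lambda$ with $(\lambda_{l+1},\ldots,\lambda_n)=z$. Two such sets are disjoint or nested, and none is a finite union of smaller ones. So a finite decomposition into such sets is unique. This proves $e_0=h_0$.

For the last sentence we use Example \ref{Ex-Z}. For $I_r^{(t)}$ we have $z_1+z_1'\leq|z|+1\leq t$. For $I_r^t$ we may assume $t\geq2$. Then $p\geq n$, so \eqref{eq-primary} holds, and $z_1+z_1'\leq(t-1)+(n-1)$ when $l\geq1$.
\end{proof}

\subsection{Regularity}
For small $p$, classes coming from different factors of $R/\fa$ may cancel. We avoid this by finding a weight of $\Gl(G)$ to which only one bundle \eqref{eq-factors} contributes. As before, $\GG=\Gr(r,F)$.

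\begin{Prop}\label{prop-extremal}
Let $2\leq r<n$ and $t\geq r$.
\begin{enumerate}
\item If $H^u(\GG,D^{t+n-2r+1}\cQ^*(t-r))\neq0$, then $\reg I_r^{(t)}\geq(r-1)(t+1)+u$.
\item If $p>r$ and $H^u(\GG,D^{t+n-r-1}\cQ^*(t-2)\otimes\Sym^{r-2}\cR)\neq0$, then
\[\reg I_r^t\geq(r-1)(t+1)+u.\]
\end{enumerate}
\end{Prop}
\begin{proof}
Consider a factor \eqref{eq-factors} with $l\geq1$, and let $x$ be the sequence \eqref{eq-sequence} of $\cE_{\nu,z}(G)$. Its largest entry is $z_1-1$. If a weight $\chi$ occurs in the cohomology of $\cE_{\nu,z}(G)$, then (F3) gives
\begin{equation}\label{eq-dominance}
\chi\leq x^+-\rho,\qquad\text{and in particular}\qquad\chi_1\leq z_1-l.
\end{equation}

(1) Here $l=r-1$ and $|z|\leq t-1$. Put $k=t-r$ and $a=t+n-2r+1$, and take
\[\chi=(k^{r-1},(-1)^{n-r+1}).\]
Suppose $\chi$ occurs. Then \eqref{eq-dominance} forces $z=(t-1)$, so
\[x=(x_1,\ldots,x_l,\;t-2,\;-2,-3,\ldots,l-n).\]
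By (F2) we have $x_l<t-2$. The nonnegative entries of $x$ are thus distinct and at most $t-2$. By \eqref{eq-dominance}, the $l$ largest entries have sum at least $(t-2)+(t-3)+\cdots+k$. Hence $(x_2,\ldots,x_l)=(k,\ldots,t-3)$. Comparing sizes gives $x_1=l-n-1$. So exactly one factor contributes to the weight $\chi$.

For this factor, (F3) shows that $\chi$ occurs once, in $H^{n-1}(\cE_{\nu,z}(G))$. The first $r$ entries of $x$ are increasing, so pushing forward from the flag variety of $F$ to $\GG$ gives
\[H^{u+r-1}(\cE_{\nu,z}(F))\cong H^u(\GG,W_{(k^{r-1},k-a)}\cQ)=H^u(\GG,D^a\cQ^*(k)).\]
By Lemma \ref{lemma-local} and Proposition \ref{prop-filtration}, this group is the $\chi$-weight space of $H^j_\maxm(R/I_r^{(t)})$ for
\[j=(r-1)^2+(n-1)+(u+r-1).\]
It lies in degree $|\chi|=(r-1)k-(n-r+1)$, and $1+j+|\chi|=(r-1)(t+1)+u$.

(2) Since $p>r$, the decomposition \eqref{eq-primary} holds. The modules $M_{z,0}$ have finite length and do not affect $H^j_\maxm$ for $j\geq2$. Put
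\[\zeta=((t-1)^{r-1},r-2),\qquad \chi=\zeta-(1^n).\]
Then $|\zeta|=(r-1)t-1$. For $2\leq i\leq r-1$ we have $\zeta_i+\zeta_{i+1}+\cdots=(r-i)t+i-2$. Hence $(\zeta,1)\in\cZ(I_r^t)$.

Suppose $\chi$ occurs for a factor with $l\geq1$. Since $\chi_1=t-2$ and $z_1\leq t-1$, \eqref{eq-dominance} forces $l=1$. So $\nu$ is an integer, and the last entry of $x^+-\rho$ is $\min(\nu+n-1,z_{n-1})$. This entry is at most $\chi_n=-1$, so $\nu\leq-n$. On the other hand $\nu+|z|=|\zeta|-n$, and $|z|\leq|\zeta|$ by Example \ref{Ex-Z}. Thus $\nu=-n$ and $|z|=|\zeta|$.

Now $x^+-\rho=z-(1^n)$, so $z\geq\zeta$. Among partitions of its size with parts at most $t-1$, the partition $\zeta$ is the largest. Hence $z=\zeta$, and again only one factor contributes.

By (F3), $\chi$ occurs once for this factor, in $H^{n-1}(\cE_{-n,\zeta}(G))$. The bundle $\cE_{-n,\zeta}(F)$ has the cohomology of the line bundle of weight $(-n,(t-1)^{r-1},r-2,0,\ldots,0)$. Push this forward to $\GG$ through $\PP(\cQ)$, where it becomes
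\[\cO_{\PP(\cQ)}(1-t-n)\otimes(\det\cQ)^{t-1}\otimes\Sym^{r-2}\cR.\]
We obtain
\[H^{u+r-1}(\cE_{-n,\zeta}(F))\cong H^u(\GG,D^{t+n-r-1}\cQ^*(t-2)\otimes\Sym^{r-2}\cR).\]
This is the $\chi$-weight space of $H^j_\maxm(R/I_r^t)$ for $j=1+(n-1)+(u+r-1)$. It lies in degree $|\chi|=(r-1)t-1-n$, and $1+j+|\chi|=(r-1)(t+1)+u$.
\end{proof}

Before the general statements we give two small cases.

\begin{Ex}\;
\begin{enumerate}
\item Let $X$ be $7\times6$ and $p=2$. Lemma \ref{lemma-II} with $r=a=4$ and $k=1$ gives $H^3(\GG,D^4\cQ^*(1))\neq0$. Hence $\reg I_4^{(5)}\geq21$. In characteristic zero the regularity is $20$.
\item Let $X$ be $22\times13$ and $p=5$. Lemma \ref{lemma-I} with $r=4$, $a=20$, $k=10$ and $b=2$ gives a nonzero class with $u=12$. Hence $\reg I_4^{12}\geq51$. In characteristic zero the regularity is $50$.
\end{enumerate}
\end{Ex}

\begin{Th}\label{Th-reg}
Suppose $3\leq r<p$, $n\geq r(p+2)$, $t\geq n-1$ and $m\geq rt$. Then
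\[\min\left(\reg I_r^t,\ \reg I_r^{(t)}\right)>(r-1)t+\frac{r-1}{p}(t+n)-r^2.\]
\end{Th}
\begin{proof}
Deleting columns of $X$ does not increase either regularity. Indeed, grade $R$ by the degrees in the columns. The minimal free resolution for the submatrix is obtained by keeping the multidegrees supported on its columns.

Let $a$ be the largest multiple of $rp$ with $a\leq t+n-2r+1$, and put $u=(r-1)a/p$. Since $n\geq r(p+2)$, we have $a>t$. Since $n\leq t+1$, $r\geq3$ and $t\geq r^2$, we also have $a\leq2t\leq r(t-r)$.

Apply Lemma \ref{lemma-I} with $(k,b)=(t-r,0)$ and with $(k,b)=(t-2,r-2)$. In both cases $k-a/r\geq b$ because $a\leq r(t-r)$, and the condition on $m$ follows from $m\geq rt$. We obtain the hypothesis of Proposition \ref{prop-extremal}(1) for a submatrix with $a-t+2r-1$ columns. We also obtain the hypothesis of Proposition \ref{prop-extremal}(2) for a submatrix with $a-t+r+1$ columns. Both numbers are greater than $r$ and at most $n$.

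Both regularities are therefore at least $(r-1)(t+1+a/p)$. The result follows from $a/p>(t+n)/p-r-2$.
\end{proof}

In particular, fix $r$ and $p$ with $r<p<2r-2$. For large $n$ and $m\gg n$, both formulas in \eqref{eq-char0} fail throughout a range
\[n-1\leq t\leq\frac{r-1}{p-r+1}\,n-C,\]
where $C$ depends only on $r$ and $p$. For symbolic powers, the primes $2$ and $3$ are covered by the next theorem.

\begin{Th}\label{Th-reg all p}
For every prime $p$ and every $N\geq1$ there exist $m\geq n>r$ and $t\geq n-1$ with $\reg I_r^{(t)}\geq rt+N$.
\end{Th}
\begin{proof}
Choose a power $a$ of $p$ with $a\geq2N+2$, and set
\[k=a-N-2,\qquad r=kpa,\qquad n=r+N+1,\qquad m=2r,\qquad t=r+k.\]
Then $k\geq N$, so $t\geq n-1$. Also $t+n-2r+1=a$. By Lemma \ref{lemma-II} and Proposition \ref{prop-extremal}(1),
\[\reg I_r^{(t)}\geq(r-1)(t+1)+a-1=rt+N.\qedhere\]
\end{proof}

\subsection*{Comments on the Remaining Cases}
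We have not found a closed character formula valid for all $p<t$. By Theorem \ref{Th-derived}, such a formula for maximal minors would compute the derived functors $L_i\Phi_a(-,2)$, and we know of no closed formula for these when $k$ is arbitrary.

Theorems \ref{Th-reg} and \ref{Th-reg all p} are lower bounds. We do not know the exact regularity in small characteristic, or the exponent from which it becomes linear. We also leave open whether the regularity can depend on $p$ when $r\leq3$. Finally, our results on ordinary powers rely on \eqref{eq-primary}, and so they do not apply when $p\leq\min(r,n-r)$.

\begin{thebibliography}{BCRV22}

\bibitem[ABW81]{ABW81} K. Akin, D. Buchsbaum and J. Weyman, \emph{Resolutions of determinantal ideals: the submaximal minors}, Adv. Math. \textbf{39} (1981), 1--30.

\bibitem[ABW82]{ABW82} K. Akin, D. Buchsbaum and J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

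\bibitem[BBL$^+$19]{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and W. Zhang, \emph{Stabilization of the cohomology of thickenings}, Amer. J. Math. \textbf{141} (2019), 531--561.

\bibitem[BCRV22]{BCRV} W. Bruns, A. Conca, C. Raicu and M. Varbaro, \emph{Determinants, Gr\"obner Bases and Cohomology}, Springer Monographs in Mathematics, Springer, 2022.

\bibitem[BV88]{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[CSS13]{CSS} S. Caracciolo, A. Sokal and A. Sportiello, \emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians}, Adv. in Appl. Math. \textbf{50} (2013), 474--594.

\bibitem[DEP80]{DEP} C. De Concini, D. Eisenbud and C. Procesi, \emph{Young diagrams and determinantal varieties}, Invent. Math. \textbf{56} (1980), 129--165.

\bibitem[DP61]{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

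\bibitem[GRV23]{GRV} Z. Gao, C. Raicu and K. VandeBogert, \emph{Some questions arising from the study of cohomology on flag varieties}, arXiv:2308.04334.

\bibitem[Has90]{Has} M. Hashimoto, \emph{Determinantal ideals without minimal free resolutions}, Nagoya Math. J. \textbf{118} (1990), 203--216.

\bibitem[Ill71]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Jan03]{Jan} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Jia22]{Jia} Q. Jiang, \emph{Derived Grassmannians and derived Schur functors}, arXiv:2212.10488.

\bibitem[Ken20]{Ken} J. Kenkel, \emph{Isomorphisms between local cohomology modules as truncations of Taylor series}, arXiv:2005.11898.

\bibitem[Par03]{Par} A. E. Parker, \emph{On the good filtration dimension of Weyl modules for a linear algebraic group}, J. Reine Angew. Math. \textbf{562} (2003), 5--21.

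\bibitem[Rai18]{Rai} C. Raicu, \emph{Regularity and cohomology of determinantal thickenings}, Proc. Lond. Math. Soc. \textbf{116} (2018), 248--280.

\bibitem[RV23]{RV1} C. Raicu and K. VandeBogert, \emph{Stable sheaf cohomology on flag varieties}, arXiv:2306.14282.

\bibitem[RV25]{RV2} C. Raicu and K. VandeBogert, \emph{Stable sheaf cohomology and Koszul--Ringel duality}, arXiv:2509.08923.

\bibitem[RW14]{RW} C. Raicu and J. Weyman, \emph{Local cohomology with support in generic determinantal ideals}, Algebra Number Theory \textbf{8} (2014), 1231--1257.

\bibitem[RWW14]{RWW} C. Raicu, J. Weyman and E. Witt, \emph{Local cohomology with support in ideals of maximal minors and sub-maximal Pfaffians}, Adv. Math. \textbf{250} (2014), 596--610.

\bibitem[Sim22]{Sim} H. Simper, \emph{Local cohomology of certain determinantal thickenings}, arXiv:2209.06738.

\bibitem[Tou13]{Tou} A. Touz\'e, \emph{Ringel duality and derivatives of non-additive functors}, J. Pure Appl. Algebra \textbf{217} (2013), 1642--1673.

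\end{thebibliography}

\end{document}
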